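# Twisted generalized Weyl algebras and arbitrary quotients of enveloping algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a finite-dimensional simple Lie algebra over an algebraically closed field of characteristic zero. Hartwig and Serganova determined the primitive quotients of $U(\mathfrak g)$ that are twisted generalized Weyl (TGW) algebras on the Chevalley generators, after widening the definition to allow non-commuting automorphisms. We solve the same problem for all two-sided ideals, and we show that commuting automorphisms always suffice.

The main step is to prove that the commutators of the centralizer of a Cartan subalgebra generate the common annihilator of all completely pointed modules.

Finally, we determine when the base ring can be chosen to embed in the algebra. Asking for this together with commuting automorphisms leads to a lattice tiling problem, which we solve for all primitive ideals except the annihilators of certain exterior powers.

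**Contents.** 1. Preliminaries. 2. Algebras of differential operators. 3. Quotients with commutative zero weight space. 4. Quotients of enveloping algebras as TGW algebras. 5. Consistent presentations. 6. Appendix: Exterior powers.

## 1 Preliminaries

### 1.1 Introduction

A TGW algebra $\mathcal A_\mu(R,\sigma,t)$, as defined by Mazorchuk and Turowska [MT], is built from a ring $R$, commuting automorphisms $\sigma_i$ and central elements $t_i$ by adjoining generators $X_i,Y_i$. The definition does not force $R$ to embed in the result. When it does, the algebra is called *consistent* [FH].

Let $U=U(\mathfrak g)$ have Chevalley generators $e_i,f_i$. A *TGW presentation* of $U/J$ is an isomorphism $U/J\simeq\mathcal A_\mu(R,\sigma,t)$ with $e_i\mapsto X_i$ and $f_i\mapsto Y_i$, where the $\sigma_i$ are not required to commute. If they commute, the presentation is *abelian*. A weight module is *completely pointed* if all its weight multiplicities are at most one. Our starting point is the following result.

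**Theorem** (Hartwig and Serganova [HS1]). *Let $J$ be primitive. Then $U/J$ has a TGW presentation, possibly non-abelian, exactly when $J$ is the annihilator of a simple completely pointed module.*

Later work realizes quotients of $U(\mathfrak{gl}(m|n))$ and $U(\mathfrak{osp}(m|2n))$ as TGW algebras [HS2], and classifies solutions of the consistency equations over polynomial rings [HR]. As far as we know, two questions have remained open: what happens when $J$ is not primitive, and whether non-commuting automorphisms are needed.

Our main theorem answers both. For $\mathfrak g=\mathfrak{sl}_n$, let $K^\lambda$ be the kernel of the map from $U$ onto the $\lambda$-twisted differential operators on $\mathbb P^{n-1}$. The *blocks* in (e) are three explicit families of algebras, listed in Definition 2.3.

**Theorem 4.3.** *Let $\mathfrak g$ have rank at least two, let $J$ be any proper ideal of $U$, and let $Z$ be the center of $U/J$. The following are equivalent:*

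- (a) *$U/J$ has a TGW presentation, possibly non-abelian;*
- (b) *$U/J$ has an abelian TGW presentation over $R=Z\otimes U(\mathfrak h)$, in which $R\to U/J$ is multiplication, $\sigma_i$ fixes $Z$, and $\sigma_i(h)=h-\alpha_i(h)$;*
- (c) *the zero weight space of $U/J$ is generated by $\mathfrak h$ and $Z$;*
- (d) *$J$ contains the intersection of the annihilators of all simple completely pointed modules and, if $\mathfrak g=\mathfrak{sl}_n$, then $J\not\subseteq K^0\cap K^{-n}$;*
- (e) *$U/J$ is a finite product of blocks.*

In particular, in rank at least two every primitive quotient in the theorem of [HS1] is a TGW algebra in the original sense over the polynomial ring $U(\mathfrak h)$ (Corollary 4.4). This includes the matrix algebras.

A general ideal is not determined by the simple modules it annihilates, so we must control nilpotent ideals as well. The next result does this. Here $U_0$ is the centralizer of $\mathfrak h$.

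**Theorem 3.3.** *The ideal of $U$ generated by $[U_0,U_0]$ is the intersection of the annihilators of all simple completely pointed modules.*

The presentations in (b) need not be consistent, and in general this cannot be avoided. Theorem 5.1 lists the quotients that have a consistent presentation, and it also settles the case $\mathfrak g=\mathfrak{sl}_2$. For a finite-dimensional simple completely pointed module $L$, the algebra $\operatorname{End}L$ has a consistent abelian presentation exactly when the weights of $L$ form a lattice tile. Theorem 5.3 decides this for every $L$ except the $\mathfrak{sl}_n$-modules $\bigwedge^k\Bbbk^n$ and their duals with $k\ge3$ and $\max(7,2k)\le n<6k^2$. We leave these cases open. No other result depends on them.

### 1.2 Notation

The field $\Bbbk$ is algebraically closed of characteristic zero. We write $\mathfrak h$ for the Cartan subalgebra, $\alpha_1,\dots,\alpha_r$ for the simple roots, $\theta$ for the highest root, $Q$ for the root lattice and $G$ for the adjoint group. The minimal nonzero nilpotent orbit is $\mathcal O\subset\mathfrak g^*$, and $V(\nu)$ is the simple module of highest weight $\nu$. Every quotient $A$ of $U$ is $Q$-graded, and $A_0$ is its zero weight space. For a finite set $\Gamma\subset\mathfrak h^*$, its vanishing ideal in $U(\mathfrak h)$ is $I(\Gamma)$.

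### 1.3 Background

Let $R$ be a $\Bbbk$-algebra with automorphisms $\sigma_i$ and central elements $t_i$, and let $\mu_{ij}\in\Bbbk^\times$. The ring $\mathcal C_\mu(R,\sigma,t)$ is generated over $R$ by $X_i,Y_i$ subject to

$$X_ia=\sigma_i(a)X_i,\quad Y_ia=\sigma_i^{-1}(a)Y_i,\quad Y_iX_i=t_i,\quad X_iY_i=\sigma_i(t_i),\quad X_iY_j=\mu_{ij}Y_jX_i \tag{1.1}$$

for $a\in R$ and $i\ne j$. It is graded by $\deg X_i=-\deg Y_i=\alpha_i$. The TGW algebra $\mathcal A_\mu(R,\sigma,t)$ is its quotient by the largest graded ideal $\mathcal I$ with $\mathcal I_0=0$. We omit $\mu$ when all $\mu_{ij}=1$. We allow $t_i=0$, which is needed for a consistent presentation of $U/\mathfrak gU$. The $t_i$ constructed for Theorem 4.3 are nonzero.

We use the classification of simple completely pointed modules ([BBL], [Ho, Thm. 4.6.3]). Infinite-dimensional ones exist only in types $A$ and $C$. Up to duality, the nontrivial finite-dimensional ones are:

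- $S^k\Bbbk^n$ and $\bigwedge^k\Bbbk^n$ for $\mathfrak{sl}_n$;
- the natural modules of $\mathfrak{so}_n$ and $\mathfrak{sp}_{2n}$, and the spin and half-spin modules;
- the $14$-dimensional module $V(\omega_3)$ of $\mathfrak{sp}_6$;
- the modules of dimensions $7$, $27$, $56$ of $G_2$, $E_6$, $E_7$.

### 1.4 Two facts about quotients of $U$

**Proposition 1.1.** *Let $A=U/J$.*

(i) *If $A$ has a TGW presentation, then*

$$A_0\text{ is commutative and }e_iA_0=A_0e_i\text{ for all }i.\tag{1.2}$$

(ii) *Suppose that $\rho:R\to A_0$, $X_i\mapsto e_i$, $Y_i\mapsto f_i$ define a homomorphism $\mathcal C(R,\sigma,t)\to A$, and that $\ker\rho$ maps to zero in $\mathcal C(R,\sigma,t)$. Then this homomorphism induces an isomorphism $\mathcal A(R,\sigma,t)\simeq A$.*

*Proof.* In a monomial of degree zero, take a pair $X_i,Y_i$ at minimal distance. Between them the index $i$ does not occur, and no index occurs on both an $X$ and a $Y$. So the last relation in (1.1) brings the pair together. By induction, the monomial is a scalar multiple of a product of images of the $t_j$ under automorphisms of $R$. In particular, the degree zero component is the image of $R$.

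(i) The space $A_0$ is spanned by such products, which are central in $R$. The second claim follows from the first relation in (1.1).

(ii) The map is onto. Its kernel is graded and vanishes in degree zero, so it lies in $\mathcal I$. The image of $\mathcal I$ is an ideal of $A$ with no nonzero vector of weight zero. It is a sum of finite-dimensional adjoint modules with weights in $Q$, and every nonzero such module has the weight zero. Hence this image is zero. ∎

**Lemma 1.2.** *Let $J\subseteq J'$ be ideals of $U$. If $\operatorname{gr}J$ and $\operatorname{gr}J'$ have the same localization at some point of $\mathcal O$, then $\dim J'/J<\infty$. In particular, an ideal containing a power of $e_\theta$ has finite codimension.*

*Proof.* The support of the $S(\mathfrak g)$-module $\operatorname{gr}J'/\operatorname{gr}J$ is a closed $G$-stable cone that does not contain $\mathcal O$. Since $\mathbb P(\mathcal O)$ is the only closed orbit in $\mathbb P(\mathfrak g^*)$, the support lies in $\{0\}$. For the last claim take $J'=U$. ∎

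## 2 Algebras of differential operators

### 2.1 The algebra $\mathcal D$

In types $A$ and $C$ there is a standard homomorphism $\pi:U\to\mathcal D$ to a domain; see [Di], [MV], [HS1].

- For $\mathfrak{sp}_{2n}$, $n\ge2$, let $\mathcal D$ be the even part of the $n$-th Weyl algebra. It is simple, $\pi$ is onto, and $\mathcal D_0=U(\mathfrak h)$.
- For $\mathfrak{sl}_n$, $n\ge3$, let $\mathcal D$ be the centralizer of $z=\sum x_i\partial_i$ in the $n$-th Weyl algebra, with $\pi(E_{ij})=x_i\partial_j$ for $i\neq j$.
- For $\mathfrak{sl}_2$, let $\mathcal D=U$ and let $z$ be the Casimir element.

Put $B=\pi(U)$ and $K=\ker\pi$. In all other types put $B=0$ and $K=U$.

In type $A$ we have

$$\mathcal D=\bigoplus_{j\ge0}\Bbbk[z]\otimes V(j\theta),\qquad \mathcal D_0=\Bbbk[z]\otimes U(\mathfrak h),\tag{2.1}$$

where $V(j\theta)$ is generated by $e_\theta^j$. For $n\ge3$ this follows from $S^d\Bbbk^n\otimes(S^d\Bbbk^n)^*=\bigoplus_{j\le d}V(j\theta)$. The quotient $\mathcal D^\lambda=\mathcal D/(z-\lambda)$ is a ring of twisted differential operators on $\mathbb P^{n-1}$, hence a domain. The map $U\to\mathcal D^\lambda$ is onto, and $K^\lambda$ denotes its kernel.

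**Lemma 2.1.** *Let $\mathfrak g=\mathfrak{sl}_n$, $n\ge3$. Then $B_+=\pi(\mathfrak gU)$ is an ideal of $\mathcal D$, and $\mathcal D/B_+=\Bbbk[z]/(z(z+n))$. Thus $B$ is the subalgebra of codimension one on which the two resulting characters $\chi_0,\chi_{-n}$ agree.*

*Proof.* The elements $F_{ij}=x_i\partial_j-\delta_{ij}z/n$ span $\pi(\mathfrak g)$. They satisfy

$$\sum_kF_{ik}F_{kj}=\Big(\frac{n-2}{n}z+n-1\Big)F_{ij}\quad(i\ne j),\qquad \sum_{i,k}F_{ik}F_{ki}=\frac{n-1}{n}z(z+n).$$

The first identity gives $z\pi(\mathfrak g)\subseteq B_+$, so $B_+$ is an ideal of $\mathcal D=\Bbbk[z]B$. The second gives $z(z+n)\in B_+$. The character $\chi_0$ is the action on constant polynomials. Twisting it by $x_i\mapsto\partial_i$, $\partial_i\mapsto-x_i$ gives $\chi_{-n}$. ∎

### 2.2 Blocks

In type $A$, the algebra $\mathcal D^\lambda$ is a quotient of $U$ with a central character. So it has at most one finite-dimensional simple module, which we call $L^\lambda$ when it exists. This module is completely pointed because $\mathcal D_0$ is commutative. For $\mathfrak{sl}_2$ the next lemma is known [Ca].

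**Lemma 2.2.** *In type $A$, every nonzero ideal $I$ of $\mathcal D$ has the form $f(z)F$, where $F$ is an intersection of finitely many ideals $\operatorname{Ann}L^\lambda$, possibly none.*

*Proof.* The ideals $\{g\in\Bbbk[z]:ge_\theta^j\in I\}$ increase with $j$, and by (2.1) they determine $I$. Let $f$ generate their union. Then $I=fF$, where $F$ is an ideal containing a power of $e_\theta$. By Lemmas 1.2 and 2.1, $F$ has finite codimension.

It remains to show that finite-dimensional $\mathcal D$-modules are semisimple. By Weyl's theorem it suffices that $z$ acts semisimply. This is clear for $n=2$. For $n\ge3$, the Casimir element shows that on each $\mathfrak g$-isotypic component $z(z+n)=q$ for a rational $q\ge0$. This equation has distinct roots. ∎

**Definition 2.3.** A *block* is one of the following algebras, together with its map from $U$:

- **(F)** $\operatorname{End}L$, for a finite-dimensional simple completely pointed module $L$;
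- **(W)** $\mathcal D/(z-\lambda)^m$ with $m\ge1$ in type $A$, or $\mathcal D$ itself for $\mathfrak{sp}_{2n}$, $n\ge2$;
- **(E)** $\mathcal D/(z-\lambda)^m\operatorname{Ann}L^\lambda$ with $m\ge1$ in type $A$.

Isomorphisms with products of blocks are always understood to respect the maps from $U$. By Lemma 2.2 and the Chinese remainder theorem in $z$, the quotient of $\mathcal D$ by any nonzero ideal is a finite product of blocks.

Every block is a quotient of $U$. Indeed, in the setting of Lemma 2.1, an ideal of $\mathcal D$ contained in $B$ is killed by both characters, whereas $(z-\lambda)^{m+1}$ is not.

**Lemma 2.4.** *Let $\mathfrak g=\mathfrak{sl}_n$, $n\ge3$. If an ideal $I$ of $B$ has nonzero image in $\mathcal D^\lambda$ for some $\lambda\in\{0,-n\}$, then $B/I$ is a finite product of blocks.*

*Proof.* The set $I'=B_+IB_+\subseteq I\cap B_+$ is an ideal of $\mathcal D$ with nonzero image in the domain $\mathcal D^\lambda$. So $I'=fF$ with $f(\lambda)\ne0$. Hence $\mathcal D/I'=\Bbbk\times\mathcal D'$, where the first factor is given by $\chi_\lambda$.

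The subalgebra $B/I'$ has codimension one. It does not contain $(1,0)$, on which the two characters differ. It therefore projects isomorphically onto $\mathcal D'$. So $B/I$ is a quotient of $\mathcal D$ by a nonzero ideal. ∎

## 3 Quotients with commutative zero weight space

Let $J_{\rm com}$ be the ideal generated by $[U_0,U_0]$. Then $(U/J)_0$ is commutative if and only if $J\supseteq J_{\rm com}$. Clearly $J_{\rm com}$ lies in $K$ and annihilates every completely pointed module.

Conversely, as in [HS1], a primitive ideal containing $J_{\rm com}$ is the annihilator of a simple completely pointed module. By Duflo's theorem it is the annihilator of a simple highest weight module. The weight spaces of that module are finite-dimensional simple $U_0$-modules, hence one-dimensional.

### 3.1 A computation at the minimal orbit

We study $J_{\rm com}$ through the stabilizer of a point of $\mathcal O$. This is in the spirit of Premet's treatment of the Joseph ideal [Pr], although only tangent spaces are needed here.

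**Proposition 3.1.** $\dim K/J_{\rm com}<\infty$.

*Proof.* Outside types $A$ and $C$, only finitely many primitive ideals contain $J_{\rm com}$, and all have finite codimension. Since $U$ is Noetherian and Jacobson, $J_{\rm com}$ contains a product of them and so has finite codimension. For $\mathfrak{sl}_2$ we have $K=0$.

In the remaining cases put $\epsilon=1$ in type $A$ and $\epsilon=0$ in type $C$. Taking symbols shows that $\operatorname{gr}K$ vanishes on the closure $\mathcal Y$ of the image of the moment map $\Bbbk^{2n}\to\mathfrak g^*$. In type $A$ this image consists of the functionals $E_{ij}\mapsto v_iw_j$, and in type $C$ it is $\overline{\mathcal O}$. Thus $\mathcal Y$ is irreducible, contains $\mathcal O$, and has dimension $\dim\mathcal O+\epsilon$.

For $\xi\in\mathcal O$ put

$$\mathfrak m=\{d\phi_\xi:\phi\in\operatorname{gr}J_{\rm com}\}\subseteq\mathfrak g.$$

Since $\operatorname{gr}J_{\rm com}$ is $G$-stable and vanishes on $\mathcal O$, the space $\mathfrak m$ is an ideal of the stabilizer $\mathfrak g^\xi$. We claim that $\dim\mathfrak g^\xi/\mathfrak m\le\epsilon$.

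Granting this, the local ring of $S(\mathfrak g)/\operatorname{gr}J_{\rm com}$ at $\xi$ has embedding dimension at most $\dim\mathcal Y$. It surjects onto the local ring of $S(\mathfrak g)/\operatorname{gr}K$, whose Krull dimension is at least $\dim\mathcal Y$. So the first ring is regular, hence a domain, and the surjection is an isomorphism. Lemma 1.2 then finishes the proof.

To prove the claim, recall that $\mathfrak g^\xi$ is $\mathfrak{gl}_{n-2}\ltimes\mathfrak H$ in type $A$ and $\mathfrak{sp}_{2n-2}\ltimes\mathfrak H$ in type $C$. Here $\mathfrak H$ is a Heisenberg algebra of nilpotent matrices. Poisson brackets of elements of $S(\mathfrak g)_0$ lie in $\operatorname{gr}J_{\rm com}$. In type $A$ we use

$$c=\{E_{23}E_{32},E_{12}E_{21}\}=E_{12}E_{23}E_{31}-E_{21}E_{32}E_{13}.\tag{3.1}$$

The functional given by nonzero vectors $v,w$ lies in $\mathcal O$ when $\sum v_iw_i=0$.

*Case $\mathfrak{sl}_n$, $n\ge4$.* Take $v=(1,1,1,1,0,\dots)$ and $w=(1,1,1,-3,0,\dots)$. Then

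$$dc_\xi=E_{12}+E_{23}+E_{31}-E_{21}-E_{32}-E_{13}$$

has the three eigenvalues $0,\pm\sqrt{-3}$. An element of the solvable radical of $\mathfrak g^\xi$ has at most two eigenvalues. So $\mathfrak m$ maps onto the simple quotient $\mathfrak{sl}_{n-2}$, and $\mathfrak g^\xi/\mathfrak m$ is solvable. Hence $\mathfrak m$ contains the perfect subalgebra $\mathfrak{sl}_{n-2}\ltimes\mathfrak H$, which has codimension one.

*Case $\mathfrak{sl}_3$.* Take $v=(1,1,1)$ and $w=(1,1,-2)$. Then

$$dc_\xi=\begin{pmatrix}0&-2&-1\\2&0&1\\-2&2&0\end{pmatrix}$$

is nilpotent of rank two. After conjugation, $\mathfrak g^\xi$ is spanned by $h=\operatorname{diag}(1,-2,1)$, $E_{12}$, $E_{23}$ and $E_{13}$. Our element becomes $aE_{12}+bE_{23}+b'E_{13}$ with $ab\ne0$. Bracketing with $h$ shows that $\mathfrak m$ contains $E_{12}$ and $E_{23}$, hence $\mathfrak H$.

*Case $\mathfrak{sp}_{2n}$, $n\ge2$.* Identify $\mathfrak g$ with the quadratic forms in $x_i,y_i$, where $\{y_i,x_j\}=\delta_{ij}$. Write $[q]$ for $q$ regarded as a generator of $S(\mathfrak g)$. Half the bracket of $[x_1y_2][x_2y_1]$ with $[x_2^2][y_2^2]$ is

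$$[x_1x_2][x_2y_1][y_2^2]-[y_1y_2][x_1y_2][x_2^2].$$

Let $\xi$ be evaluation at $(1,\dots,1)$. The differential at $\xi$ is the quadratic form $(x_2-y_2)(x_1+y_1-x_2-y_2)$. Its two factors have nonzero bracket, so it is not nilpotent and does not lie in $\mathfrak H$. Thus $\mathfrak g^\xi/\mathfrak m$ is solvable. Since $\mathfrak g^\xi$ is perfect, $\mathfrak m=\mathfrak g^\xi$. ∎

### 3.2 The ideal $J_{\rm com}$

For $\mathfrak g=\mathfrak{sl}_n$ with $n\ge4$, put $M=V(\omega_2+\omega_{n-2})$, and let $J'$ be the ideal generated by $J_{\rm com}$ and the $M$-isotypic component of $U$. By (2.1), $J'\subseteq K$. For $n=3$ put $J'=J_{\rm com}$.

**Lemma 3.2.** *The module $K/J'$ has no nonzero $\mathfrak g$-invariants.*

*Proof.* Let $X$ be the generic traceless matrix over $\bar S=S(\mathfrak g)/\operatorname{gr}J'$. The elements $p_m=\operatorname{tr}X^m$ generate $\bar S^G$. We show that $p_2,p_3$ already generate it, and that $p_3^2\in\Bbbk p_2^3$.

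This suffices. Each graded piece of $\bar S^G$ is then spanned by at most one monomial $p_2^a$ or $p_2^ap_3$. That monomial is nonzero at $\xi_0=\operatorname{diag}(n-1,-1,\dots,-1)\in\mathcal Y$. So $\bar S^G$ injects into $S(\mathfrak g)/\operatorname{gr}K$, and the lemma follows by complete reducibility.

Let $n=3$. The invariants are generated by $p_2,p_3$, and we use the classical idea of writing the discriminant as a sum of squares (compare [Do]). The projection of $c^2$ to the invariants lies in $\operatorname{gr}J'$ and is defined over $\mathbb Q$. Over $\mathbb C$ it is the $SU(3)$-average of $c^2$. This average is nonzero, because on traceless Hermitian matrices $c$ is purely imaginary and not identically zero. We obtain a nontrivial relation $ap_2^3+bp_3^2=0$, and evaluation at $\xi_0$ gives $b\ne0$.

Let $n\ge4$. We have $\operatorname{End}(\bigwedge^2\Bbbk^n)=M\oplus\mathfrak{gl}_n$, and the self-dual module $M$ does not occur in $\bar S$. So there is a matrix $Y$ over $\bar S$ with

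$$X_{ik}X_{jl}-X_{il}X_{jk}=\delta_{ik}Y_{jl}+\delta_{jl}Y_{ik}-\delta_{il}Y_{jk}-\delta_{jk}Y_{il}.$$

Contracting with a matrix $T$ gives

$$X\operatorname{tr}(XT)-XTX=\operatorname{tr}(YT)+Y\operatorname{tr}T-TY-YT.$$

The choice $T=1$ yields $(n-2)Y=-X^2+p_2/(2n-2)$. Put $\kappa=n-2+\frac1{n-1}$. The choices $T=X$ and $T=X^2$ then yield

$$nX^3=\kappa p_2X+p_3,\qquad nX^4=\tfrac n{n-1}p_2X^2+(n-2)p_3X+(\text{a scalar matrix}).$$

The first identity shows that $p_2,p_3$ generate $\bar S^G$ and that $np_4=\kappa p_2^2$. Multiply it by $X$ and compare with the second. This shows that $(n-3)(p_2X^2-p_3X)$ is scalar, so $p_2X^2-p_3X=p_2^2/n$. Multiplying by $X^2$ and taking the trace gives $np_3^2=(\kappa-1)p_2^3$. ∎

**Theorem 3.3.** *The ideal $J_{\rm com}$ is the intersection of the annihilators of all simple completely pointed modules. More precisely,*

$$U/J_{\rm com}\simeq B\times\prod_L\operatorname{End}L,\tag{3.2}$$

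*where $L$ runs over the finitely many finite-dimensional simple completely pointed modules with $KL\ne0$.*

*Proof.* We may assume $r\ge2$. By Proposition 3.1, $N=K/J_{\rm com}$ is a finite-dimensional bimodule, hence semisimple. The center of $U$ acts in the same way on both sides, and it separates finite-dimensional simple modules. So every simple summand of $N$ has the form $\operatorname{End}L$, and $L$ is completely pointed because $J_{\rm com}L=0$. Each $L$ in (3.2) gives a quotient $\operatorname{End}L$ of $N$, so there are finitely many.

By comaximality, $U/J_{\rm com}$ maps onto the right side of (3.2). Let $N'\subseteq N$ be the kernel. It annihilates every finite-dimensional simple completely pointed module, so $N'N=0$. Therefore $KL=0$ for every summand $\operatorname{End}L$ of $N'$. Outside type $A$, the algebra $B$ has no nonzero finite-dimensional modules, so $N'=0$.

In type $A$, such a summand is a quotient of $B$. For $n\geq4$ it therefore does not contain $M$, by (2.1). Hence a bimodule projection $N\to N'$ kills $J'/J_{\rm com}$, and $N'$ is a quotient of $K/J'$. For $n=3$ this holds trivially. Every $\operatorname{End}L$ contains a nonzero invariant, so $N'=0$ by Lemma 3.2. This proves (3.2).

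Finally, $K$ is the common annihilator of the modules $S^k\Bbbk^n$ in type $A$, and the annihilator of the module of even polynomials in type $C$. These modules are simple and completely pointed. ∎

## 4 Quotients of enveloping algebras as TGW algebras

In this section $r\ge2$. The base ring is $R=Z\otimes U(\mathfrak h)$, where $Z$ is the center of the algebra under consideration. The automorphism $\sigma_i$ fixes $Z$ and acts on functions on $\mathfrak h^*$ by $\sigma_i(a)(p)=a(p-\alpha_i)$.

For a choice of $t$, let $\mathfrak k$ be the kernel of $R\to\mathcal C(R,\sigma,t)$. The identity $X_1Y_2X_2Y_1=Y_2X_1Y_1X_2$ gives the relation of Mazorchuk and Turowska:

$$\delta:=\sigma_1(t_1t_2)-t_2\,\sigma_1\sigma_2^{-1}(t_1)\in\mathfrak k.\tag{4.1}$$

One usually arranges that $\delta=0$. We instead use a nonzero $\delta$ to cut $R$ down to the required size.

### 4.1 Matrix blocks

**Proposition 4.1.** *Every block $\operatorname{End}L$ has a presentation $\mathcal A(U(\mathfrak h),\sigma,t)$.*

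*Proof.* Let $\Gamma$ be the set of weights of $L$. We regard $t_i(p)$ as a label on the *edge* $\{p,p+\alpha_i\}$, and call an edge *free* if it misses $\Gamma$.

We prescribe the labels of the finitely many non-free edges. If both ends lie in $\Gamma$, the label is the eigenvalue of $f_ie_i$ on $L_p$. This equals the eigenvalue of $e_if_i$ on $L_{p+\alpha_i}$. It is nonzero, since each $\alpha_i$-string is a simple $\mathfrak{sl}_2$-module. If exactly one end lies in $\Gamma$, the label is $0$.

For any $t$ with these values, the relations (1.1) hold in $\operatorname{End}L$. By Proposition 1.1(ii), it remains to choose $t$ so that $I(\Gamma)\subseteq\mathfrak k$.

The value $\delta(p)$ is a nonzero polynomial in the labels of the square with vertices $p+\{0,-\alpha_1,\alpha_2,\alpha_2-\alpha_1\}$. We call this the square at $p$. The ideal $\mathfrak k$ contains the polynomials representing $Y_i^N\delta X_i^N$ and $X_i^N\delta Y_i^N$, namely

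$$g^+_{i,N}(p)=\delta(p+N\alpha_i)\prod_{k=0}^{N-1}t_i(p+k\alpha_i),\qquad g^-_{i,N}(p)=\delta(p-N\alpha_i)\prod_{k=1}^{N}t_i(p-k\alpha_i).$$

For fixed $p$, the $2r$ values $g^\pm_{i,3}(p)$ involve pairwise disjoint sets of edges. Let $\Sigma\supseteq\Gamma$ be the finite set of points $p$ for which one of these edges is not free. Fix $N$ such that the squares at $p\pm N\alpha_i$ miss $\Gamma$ for all $p\in\Sigma$ and all $i$.

Let $P$ be the affine space of tuples $t$ of degree at most $d$ with the prescribed labels. Each condition below involves a number of edges bounded independently of $p$ and $d$. Take $d$ large. By interpolation, the labels of the free edges involved, and the differentials of the $t_i$ at all the edges involved, can then be assigned arbitrarily.

*Points outside $\Sigma$.* For such $p$, the equations $g^\pm_{i,3}(p)=0$ are nontrivial and involve disjoint sets of free labels. They define a subset of $P$ of codimension at least $2r$. As $p$ varies in dimension $r$, the union of these subsets lies in a proper closed subset of $P$. So for generic $t$, the ideal $\mathfrak k$ has no zeros outside $\Sigma$.

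*Points of $\Sigma\setminus\Gamma$.* Weight strings are unbroken, so one of the rays $p\pm\mathbb Z_{\ge0}\alpha_1$ misses $\Gamma$. The corresponding value $g^\pm_{1,N}(p)$ involves only free edges. It is nonzero for generic $t$.

*Points of $\Gamma$.* For generic $t$, exactly one factor of $g^+_{i,N}$ vanishes at $p$. It is the factor for the edge by which the ray leaves $\Gamma$. The differentials of these $r$ factors are generically independent. So the $g^+_{i,N}$ generate the maximal ideal of the local ring at $p$.

We have imposed finitely many nonempty open conditions on $P$, and we may add the conditions $t_i\ne0$. If $t$ satisfies them all, then $I(\Gamma)\subseteq\mathfrak k$ holds locally at every point, hence globally. ∎

### 4.2 Infinite-dimensional blocks

**Proposition 4.2.** *Every block $A$ of type (W) or (E) has a presentation $\mathcal A(Z\otimes U(\mathfrak h),\sigma,t)$. In type (W) it is consistent.*

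*Proof.* Put $t_i^\circ=f_ie_i\in\mathcal D_0$. Since $\mathcal D$ is a domain, $e_it_i^\circ=\sigma_i(t_i^\circ)e_i$ gives $e_if_i=\sigma_i(t_i^\circ)$. So (1.1) holds in $\mathcal D$ for $t=t^\circ$, and the element (4.1) formed from $t^\circ$ is zero. In type $A$, complete reducibility shows that $Z$ is the image of $\Bbbk[z]$.

In type (W) we have $R=A_0$, and Proposition 1.1(ii) applies with $t=t^\circ$.

Now let $A=\mathcal D/(z-\lambda)^m\operatorname{Ann}L^\lambda$, and let $\Gamma$ be the set of weights of $L^\lambda$. Then $R=\mathcal D_0/(z-\lambda)^{m+1}$. Put $\eta=(z-\lambda)^m\in R$. We have $\eta^2=0$ and $\eta R\simeq U(\mathfrak h)$, and the kernel of $R\to A_0$ is $\eta I(\Gamma)$.

Choose $s\in U(\mathfrak h)$ that vanishes on $\Gamma\cup(\Gamma-\alpha_1)$ and satisfies $\sigma_2(s)\ne s$. Set

$$t_1=t_1^\circ(1+\eta s),\qquad t_i=t_i^\circ\quad(i\geq2).$$

The relations (1.1) still hold in $A$, and now

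$$\delta=\eta\,\sigma_1\big(t_1^\circ t_2^\circ\,(s-\sigma_2^{-1}s)\big).$$

This is nonzero because $\mathcal D^\lambda$ is a domain. So $\mathfrak b=\{a\in U(\mathfrak h):\eta a\in\mathfrak k\}$ is a nonzero ideal of $U(\mathfrak h)=\mathcal D^\lambda_0$.

Let $a\in\mathfrak b$, and let $u,u'$ be monomials of opposite degrees in the generators. Reduce $u(\eta a)u'$ to an element of $R$ by (1.1). Since $\eta t_i=\eta t_i^\circ$, the result is $\eta a'$, where $a'$ is the product $uau'$ computed in $\mathcal D^\lambda$. Hence $a'\in\mathfrak b$.

Thus $\mathfrak b$ is the degree zero part of the nonzero ideal $\mathcal D^\lambda\mathfrak b\mathcal D^\lambda$. By Lemma 2.2 this ideal contains the annihilator of $L^\lambda$, so $I(\Gamma)\subseteq\mathfrak b$. Proposition 1.1(ii) completes the proof. ∎

### 4.3 The main theorem

**Theorem 4.3.** *For $r\ge2$ and any proper ideal $J$ of $U$, conditions (a)–(e) of Section 1.1 are equivalent.*

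*Proof.* (d)⇒(e). By Theorem 3.3, $U/J$ is the product of a quotient of $B$ and of blocks of type (F). In type $C$ the quotient of $B$ is $0$ or $\mathcal D$. In type $A$ apply Lemma 2.4.

(e)⇒(b). The idempotents of $Z$ are fixed by $\sigma$, so they are central in $\mathcal C(R,\sigma,t)$. We may therefore treat each block separately, using Propositions 4.1 and 4.2.

Clearly (b) implies both (a) and (c). Each of (a) and (c) implies (1.2), the former by Proposition 1.1(i). It remains to show that (1.2) implies (d).

The first part of (d) follows from Theorem 3.3. Property (1.2) passes to quotients, so it suffices to show that it fails for $A=U/(K^0\cap K^{-n})$. By Lemma 2.1,

$$A=\{(a,b)\in\mathcal D^0\times\mathcal D^{-n}:\chi_0(a)=\chi_{-n}(b)\}.$$

Put $h=[e_1,f_1]$. Then $(h,0)\in A_0$ and $e_1(h,0)=(h-2,0)e_1$, but $(h-2,0)\notin A$. Both factors are domains, so $e_1(h,0)\notin A_0e_1$. ∎

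**Corollary 4.4.** *Let $r\ge2$ and let $J$ be primitive. Then $J$ is the annihilator of a simple completely pointed module if and only if $U/J$ has an abelian presentation $\mathcal A(U(\mathfrak h),\sigma,t)$.*

*Proof.* Here $Z=\Bbbk$. By Theorem 4.3 and the opening of Section 3, we need only exclude $J_{\rm com}\subseteq J\subseteq K^0\cap K^{-n}$.

In that case (3.2) shows that $U/J=B/I$ for a prime ideal $I$. The central character is that of $K^0$, so $z(z+n)\in I$. Hence $I$ contains one of the ideals $zB_+$ and $(z+n)B_+$. The first has nonzero image in $\mathcal D^{-n}$ and the second has nonzero image in $\mathcal D^0$, a contradiction. ∎

**Example 4.5.** For $F_4$ and $E_8$, the only proper ideal satisfying the theorem is $\mathfrak gU$. For $E_6$, the quotients with a TGW presentation are those of $\Bbbk\times M_{27}(\Bbbk)\times M_{27}(\Bbbk)$. For $\mathfrak{sl}_3$, both $U/K^0$ and $U/K^{-3}$ have presentations. The algebra $U/(K^0\cap K^{-3})$ has none, although its zero weight space is commutative.

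## 5 Consistent presentations

We now allow any rank. In a consistent presentation of $A$, the base ring is $A_0$. In rank one, $\mathcal C(R,\sigma,t)$ is a generalized Weyl algebra [Ba] and contains $R$, so every presentation is consistent and abelian. The algebra $U(\mathfrak{sl}_2)$ itself has a presentation, by Proposition 1.1(ii). The next theorem therefore completes the classification for $\mathfrak{sl}_2$.

### 5.1 Classification

**Theorem 5.1.** *Let $J$ be a nonzero proper ideal of $U$, and let $A=U/J$.*

(i) *$A$ has a consistent presentation if and only if it is a finite product of blocks of types (F) and (W).*

(ii) *In that case, let $\Omega$ be the disjoint union of the weight sets of the blocks of type (F). Then $A$ has a consistent abelian presentation if and only if there is an action of $Q$ on $\Omega$ such that $\alpha_i\cdot p=p+\alpha_i$ whenever $p$ and $p+\alpha_i$ are weights of the same block.*

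*Proof.* Suppose that $A$ has a consistent presentation. It is a product of blocks, by Theorem 4.3 or, in rank one, by Lemma 2.2.

Assume that some block has type (E), and let $\varphi:A\to\mathcal D^\lambda$ be the corresponding map. The block contributes a connected component of $\operatorname{Spec}A_0$ with underlying variety $\mathfrak h^*$. By the description of its zero weight space in Proposition 4.2, the embedded points of this component are the weights of $L^\lambda$.

Apply $\varphi$ to $e_1a=\sigma_1(a)e_1$ and cancel $e_1$. This shows that $\varphi(\sigma_1(a))$ is the shift of $\varphi(a)$ by $\alpha_1$. So $\sigma_1$ preserves the component and acts on its underlying variety by a nontrivial translation. But it must also permute the nonempty finite set of embedded points, which is impossible.

Hence all blocks have type (F) or (W). The isolated points of $\operatorname{Spec}A_0$ form the set $\Omega$. Each $\sigma_i$ induces a permutation $\tau_i$ of $\Omega$ with $\sigma_i(a)(\tau_ip)=a(p)$. The first relation in (1.1) forces $\tau_ip=p+\alpha_i$ whenever both are weights of the same block. This proves necessity in (i) and (ii).

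Conversely, any permutations $\tau_i$ with this property send tops of $\alpha_i$-strings to bottoms of $\alpha_i$-strings. So (1.1) holds, with $t_i=f_ie_i$, in the product of the blocks of type (F). Proposition 1.1(ii) gives a consistent presentation of that product, which is abelian if the $\tau_i$ commute. Such permutations always exist: as in [HS1], rotate each string cyclically. Blocks of type (W) are covered by Proposition 4.2. ∎

### 5.2 Lattice tilings

Say that a set of weights $\Gamma$ *tiles* if, for some subgroup $\Lambda\subseteq Q$, it is a set of representatives for $(\Gamma+Q)/\Lambda$. In that case $\Lambda\cap(\Gamma-\Gamma)=\{0\}$.

**Lemma 5.2.** *Let $\mathfrak g$ be simply laced, and let $\Gamma$ tile with lattice $\Lambda$. Suppose that $\Gamma-\Gamma$ contains all roots and all differences of orthogonal roots. Then $\Lambda$ contains no root, and distinct roots that are congruent modulo $\Lambda$ have negative inner product. Each class contains at most three roots. If a class contains three, they sum to zero and the class has order $3$.*

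*Proof.* Normalize roots to have square length $2$. If $(\alpha,\beta)\in\{0,1\}$, then $\alpha-\beta$ is a nonzero element of $\Gamma-\Gamma$. So three distinct congruent roots satisfy $|\alpha+\beta+\gamma|^2\le6-6=0$. All claims follow. ∎

An infinite-dimensional primitive quotient with a presentation is a block of type (W), so it has a consistent abelian one. For matrix algebras the answer is as follows.

**Theorem 5.3.** *Let $L$ be a finite-dimensional simple completely pointed module with set of weights $\Gamma$. Then $\operatorname{End}L$ has a consistent abelian presentation if and only if $\Gamma$ tiles. Up to duality:*

1. *$S^k\Bbbk^n$ with $k\ge2$ and $n\ge3$ does not tile, and neither does the $56$-dimensional module of $E_7$.*
2. *$\bigwedge^2\Bbbk^4$ and $\bigwedge^3\Bbbk^6$ tile. The module $\bigwedge^k\Bbbk^n$ does not tile if $k=2$ and $n\ge5$, or if $k\ge3$ and $n\ge6k^2$.*
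3. *Every $L$ other than those in part 1 and the $\bigwedge^k\Bbbk^n$ with $2\le k\le n-2$ tiles.*

*Proof.* Any two weights $p,q$ are joined within $\Gamma$ by steps $\pm\alpha_i$. So an action as in Theorem 5.1(ii) satisfies $(q-p)\cdot p=q$. It is therefore transitive, and $\Gamma$ tiles with $\Lambda$ the stabilizer of $p$. Conversely, a tiling gives such an action on $(\Gamma+Q)/\Lambda$.

*Existence.* For the trivial module take $\Lambda=Q$. For $\mathfrak{sl}_2$ take $\Lambda=(\dim L)Q$. For spin and half-spin modules take $\Lambda=2\mathbb Z^r$ in the standard coordinates $\varepsilon_i$.

In each row below, the additive map $\phi$ is injective on $\Gamma$ and $|\phi(Q)|=|\Gamma|$. So we may take $\Lambda=Q\cap\ker\phi$. In type $A$, weights are taken in $\mathbb Z^n$.

| $L$ | $\phi(\varepsilon_1),\phi(\varepsilon_2),\dots$ | modulus |
|---|---|---|
| $\Bbbk^n$ for $\mathfrak{sl}_n$ | $1,2,\dots,n$ | $n$ |
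| $\bigwedge^3\Bbbk^6$ | $0,2,5,11,18,19$ | $20$ |
| natural module of $\mathfrak{so}_{2n+1}$ | $1,2,\dots,n$ | $2n+1$ |
| natural module of $\mathfrak{sp}_{2n}$ or $\mathfrak{so}_{2n}$ | $1,3,\dots,2n-1$ | $4n$ |
| $V(\omega_3)$ for $\mathfrak{sp}_6$, with weights $\pm\varepsilon_i$ and $\pm\varepsilon_1\pm\varepsilon_2\pm\varepsilon_3$ | $1,3,9$ | $28$ |
| $G_2$, with weights $0,\pm\varepsilon_i$, where $\sum\varepsilon_i=0$ | $1,2,4$ | $7$ |

In the second row, the sums involving $\varepsilon_1$ are $0,1,3,4,7,9,10,13,16,17$, and the other ten are $15$ minus these. The third and fourth rows are known Lee codes; see [HA]. The fourth row includes $\bigwedge^2\Bbbk^4$.

For $E_6$, let $w$ be the fourth power of a Coxeter element, so that $w^2+w+1=0$. The lattice $\Lambda=(1-w)Q$ has index $27$, and its nonzero vectors have square length at least $6$. The weights have square length $4/3$, so their differences have square length at most $16/3$. Hence $\Gamma$ tiles.

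*Symmetric powers.* This case is equivalent to a theorem of Bajnok, Berson and Just [BBJ], and we include a short proof. Let $T_k\subset\mathbb Z^n$ be the weight set of $S^k\Bbbk^n$, and put $T=T_{k-1}-T_1$. Then $T-T=T_k-T_k$, so a tiling would force $|T|\le|T_k|$. But with $m=n+k-3$,

$$|T|-|T_k|=\binom m{k-2}+n\binom m{k-1}-\binom{m+2}k=(n-2)\Big(1-\frac1k\Big)\binom m{k-1}>0.$$

*Type $E_7$.* For a root $\alpha$, the weights $p$ with $(p,\alpha)=1$ form the natural module of the subsystem $\alpha^\perp$ of type $D_6$. So for each root $\beta\perp\alpha$, one of them has $(p,\beta)=-1$. Then $p-\alpha$ and $p-\alpha+\beta$ lie in $\Gamma$, and Lemma 5.2 applies. Since $3\nmid56$, the $55$ nonzero classes contain at most $110$ roots. But there are $126$ roots.

The negative statements in part 2 are proved in the appendix. ∎

## 6 Appendix: Exterior powers

Suppose that the weights of $\bigwedge^k\Bbbk^n$ tile, where $2\le k\le n/2$. Put $H=Q/\Lambda$ and $N=|H|=\binom nk$. Let $a_i\in H$ be the class of $\varepsilon_i-\varepsilon_n$, and write $a_S=\sum_{i\in S}a_i$. Then $S\mapsto a_S$ is a bijection from $k$-subsets to $H$. It is also injective on $j$-subsets for each $j\le k$, as one sees by adjoining $k-j$ common elements.

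**Lemma 6.1.** *If $k=2$, then $n=4$.*

*Proof.* Lemma 5.2 applies. Let $c_j$ be the number of classes containing exactly $j$ roots. There are $2N$ roots in $N-1$ nonzero classes, so some class $g$ contains three. So does $-g$, and $c_3\ge2$.

Let $q$ be the number of pairs $\{i,j\}$ with $2a_i=2a_j$. There are $q$ congruent pairs of opposite roots. Any other congruent pair is $\{\varepsilon_i-\varepsilon_j,\varepsilon_j-\varepsilon_l\}$ with $a_i+a_l=2a_j$, and each $j$ gives at most two of these. Thus $c_2+3c_3\le q+2n$. Also

$$N-1\ge c_1+c_2+c_3=2N-(c_2+3c_3)+c_3.$$

Together these give $N-q\le2n-3$.

After renumbering, $a_1-a_2=a_2-a_3=a_3-a_1=g$. So $2a_1,2a_2,2a_3$ are distinct. The partition of the indices by the value of $2a_i$ has at least three parts and separates at most $2n-3$ pairs. Its parts therefore have sizes $n-2,1,1$.

After a cyclic renumbering and a translation, $a_1=0$, $a_2=-g$, $a_3=g$, and $2a_i=0$ for $i\ge4$. Then $H=\langle g\rangle\times H[2]$. Counting the sums in the cosets $H[2]$ and $g+H[2]$ gives $\binom{n-2}2+1=n-2$. Hence $n=4$. ∎

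**Lemma 6.2.** *If $k\ge3$, then $n<6k^2$.*

*Proof.* Put $m=n-k+1$ and $E=\{a_T:|T|=k-2\}$. There are $kN$ pairs $(S,j)$ with $|S|=k-1$ and $j\notin S$. By Cauchy–Schwarz, at least $k(k-1)N$ ordered pairs $(S,j)\ne(S',j')$ satisfy $a_S-a_j=a_{S'}-a_{j'}$. Uniqueness of sums forces $j\ne j'$, and also $j'\in S$ or $j\in S'$.

Suppose that $j'\in S$ and $j\notin S'$. Then $(S,j')$ determines the $k$-set $S'\cup\{j\}$. So there are at most $k(k-1)\binom n{k-1}=k(k-1)N\cdot k/m$ such solutions. The same bound holds in the symmetric case.

Each remaining solution is determined by the triple $(T,j,j')$ with $T=S\setminus\{j'\}$, and this triple satisfies

$$a_T+2a_{j'}-2a_j\in E.\tag{6.1}$$

There are $k(k-1)N$ triples with $|T|=k-2$ and with $j\ne j'$ outside $T$. So (6.1) fails for a proportion at most $2k/m$ of them.

The function $d(g)=|(E+g)\setminus E|/|E|$ is subadditive on $H$. Allowing also for the triples in which $j$ or $j'$ lies in $T$, the mean of $d(2a_{j'}-2a_j)$ over $j\ne j'$ is at most

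$$\frac{2k}m+\frac{2(k-2)}n\le\frac{4(k-1)}m.$$

Choose $k$-subsets $S,S'$ independently and uniformly, so that $g=a_S-a_{S'}$ is uniform on $H$. Match $S\setminus S'$ with $S'\setminus S$ at random. Subadditivity then shows that the mean of $d(2g)$ is at most $4k(k-1)/m$.

On the other hand, this mean is at least $1-|E|/|2H|$. By Kummer's theorem, the largest power of $2$ dividing $\binom nk$ is at most $n$, so $|2H|\ge N/n$. Therefore

$$1\le\frac{4k(k-1)}m+\frac{nk(k-1)}{m(m+1)}<\frac{6k(k-1)}m,$$

which gives $n<6k^2$. ∎

## References

- [Ba] V. V. Bavula, *Generalized Weyl algebras and their representations*, St. Petersburg Math. J. 4 (1993).
- [BBJ] B. Bajnok, C. Berson, H. A. Just, *On perfect bases in finite abelian groups*, Involve 15 (2022), 525–536.
- [BBL] G. Benkart, D. Britten, F. Lemire, *Modules with bounded weight multiplicities for simple Lie algebras*, Math. Z. 225 (1997).
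- [Ca] S. Catoiu, *Ideals of the enveloping algebra $U(\mathfrak{sl}_2)$*, J. Algebra 202 (1998).
- [Di] J. Dixmier, *Enveloping Algebras*, Amer. Math. Soc., 1996.
- [Do] M. Domokos, *Hermitian matrices with a bounded number of eigenvalues*, Linear Algebra Appl. 439 (2013).
- [FH] V. Futorny, J. T. Hartwig, *On the consistency of twisted generalized Weyl algebras*, arXiv:1103.4374.
- [HA] P. Horak, B. F. AlBdaiwi, *Diameter perfect Lee codes*, arXiv:1109.3475.
- [Ho] R. Howe, *Perspectives on invariant theory*, in The Schur Lectures (1992), Israel Math. Conf. Proc. 8, 1995.
- [HR] J. T. Hartwig, D. Rosso, *Classification of twisted generalized Weyl algebras over polynomial rings*, arXiv:1903.12105.
- [HS1] J. T. Hartwig, V. Serganova, *Twisted generalized Weyl algebras and primitive quotients of enveloping algebras*, arXiv:1504.05361.
- [HS2] J. T. Hartwig, V. Serganova, *Clifford and Weyl superalgebras and spinor representations*, arXiv:1807.04220.
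- [MT] V. Mazorchuk, L. Turowska, *Simple weight modules over twisted generalized Weyl algebras*, Comm. Algebra 27 (1999).
- [MV] I. M. Musson, M. Van den Bergh, *Invariants under tori of rings of differential operators and related topics*, Mem. Amer. Math. Soc. 136 (1998).
- [Pr] A. Premet, *Enveloping algebras of Slodowy slices and the Joseph ideal*, J. Eur. Math. Soc. 9 (2007).
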